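\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\noindent{\huge Lie symmetries and their leading terms}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} A.~Sukhov proved that an infinitesimal symmetry of a
holomorphic completely overdetermined involutive second order system with $n$
independent and $m$ dependent variables is determined by its 1-jet at a point
and $n+m$ specified second derivatives. We give a one-page proof of this
theorem. It uses no prolongation formulas, determining equations or Cartan
connections, only the term of lowest degree in the linearized system.

\section{Introduction and result}

This note concerns the point symmetries of systems
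\begin{equation}\label{sys}
(\cS):\qquad u_{x_ix_j}=F_{ij}(x,u,u_x),\qquad i,j=1,\dots,n .
\end{equation}
Here $x\in\C^n$ and $u\in\C^m$, with $n,m\ge1$, and $u_x$ is the $m\times n$
Jacobian matrix. The maps $F_{ij}=F_{ji}$ take values in $\C^m$ and are
holomorphic on a domain $D$ in the space of 1-jets $(x,u,p)$. We write
$w=(x,u)$, and all points $w$ are taken in the projection of $D$.

The system is {\it involutive} when the Pfaffian equations $du=p\,dx$,
$dp_i=\sum_jF_{ij}\,dx_j$, where $p_i$ is the $i$th column of $p$, satisfy the
Frobenius condition. By the Frobenius theorem, for each $(x_0,a,p)\in D$ there
is then a unique local solution with $u(x_0)=a$, $u_x(x_0)=p$, and it depends
holomorphically on $(a,p)$. Our proof quotes no other result.

A holomorphic vector field
\[
X=\sum_j\theta_j(w)\frac{\partial}{\partial x_j}
 +\sum_k\eta^k(w)\frac{\partial}{\partial u^k}
\]
is an {\it infinitesimal symmetry} if its local flow carries graphs of
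solutions to graphs of solutions. We identify $X$ with the map
$(\theta,\eta)$. Fix a point $w_0$, and let $Lie(\cS)$ be the Lie algebra of
infinitesimal symmetries on a connected neighborhood of $w_0$. The
{\it initial data} $\omega(X)\in\C^{(n+m+2)(n+m)}$ consist of the values at
$w_0$ of $\theta$, $\eta$ and all their first derivatives, together with
\[
\gamma(X)=\Bigl(\frac{\partial^2\theta_1}{\partial x_1\partial w_l}(w_0)
\Bigr)_{l=1,\dots,n+m}.
\]
Our purpose is to give a short proof of the main theorem of \cite{Su1}.

\begin{theorem}[Sukhov]\label{main}
Let $(\cS)$ be involutive. Two infinitesimal symmetries with the same initial
data at $w_0$ have the same Taylor expansion at $w_0$. Thus the linear map
$\omega:Lie(\cS)\to\C^{(n+m+2)(n+m)}$ is injective.
\end{theorem}

The case $n=m=1$ goes back to S.~Lie and A.~Tresse \cite{Tr}; see also
L.~E.~Dickson \cite{Di}. Sukhov extends their method. He computes the second
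prolongation of $X$, extracts ten families of determining equations, and solves
them for the second derivatives of $X$ outside $\gamma$. He then differentiates
them and solves for the third derivatives. H.~Gaussier and J.~Merker
\cite{GM,Me} also obtain their sharp bounds from prolongation formulas. A
different route passes through Cartan's equivalence method; see S.~S.~Chern
\cite{Ch} for $m=1$, M.~Fels \cite{Fe} for $n=1$, and B.~Kruglikov and D.~The
\cite{KT} for 2-jet determination in parabolic geometries.

We argue as follows. Let $X$ have zero 1-jet at the origin, and let $P$ be its
term of lowest degree. The linearized system shows that along every plane
$u=a+px$ the transversal component of $P$ is an affine function. The planes
through the origin force $P$ to be radial, $P(w)=h(w)w$. The remaining planes
force $h$ to be linear, and $\gamma$ reads off the coefficients of $h$. All
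degrees are treated at once, and the symmetries of the flat system
$u_{x_ix_j}=0$ need not be known beforehand.

The tools are classical. The linearized system for the characteristic
$\eta-u_x\theta$ can be found in \cite[Chapter 5]{Ol}. Reduction to a flat
model by means of lowest order terms is an old device, familiar from
Chern and Moser \cite{CM}; Sukhov compares a system with a flat one by a
deformation in \cite{Su2}. The parametrization of solutions by their initial
values is used systematically in \cite{GM,Me}. The conclusion about $P$ is an
infinitesimal form of the fundamental theorem of projective geometry. The
contribution of this note is only the short argument that combines them.

\begin{corollary}\label{dim}
If $(\cS)$ is involutive, then $\dim Lie(\cS)\le(n+m+2)(n+m)$.
\end{corollary}

For $n=1$ this bound is due to F.~Gonz\'alez-Gasc\'on and
A.~Gonz\'alez-L\'opez \cite{GG}. Section 2 recalls the application to CR
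geometry made in \cite{Su1}. Section 3, which does not depend on it, contains
the proof of the theorem and the example showing that the bound is attained.

\section{Segre varieties and infinitesimal automorphisms}

Let $\Gamma$ be a real analytic Levi nondegenerate hypersurface through the
origin of $\C^{n+1}$. In suitable coordinates $w=(x,u)$ it has the equation
$u=\Phi(x,\overline w)$, where $\Phi$ is holomorphic and
\[
\Phi(x,\zeta)=-\zeta_{n+1}+\sum_{j=1}^n\pm\, x_j\zeta_j
+\mbox{terms of degree}\ge3 .
\]
Its {\it Segre varieties} \cite{Se} are the graphs $u=\Phi(x,\zeta)$ with
$\zeta$ fixed. The map $(x,\zeta)\mapsto(x,\Phi,\Phi_x)$ is biholomorphic near
the origin, so $\Phi_{x_ix_j}=F_{ij}(x,\Phi,\Phi_x)$ for some holomorphic
functions $F_{ij}$. This defines a system $(\cS_\Gamma)$ of the form
(\ref{sys}) with $m=1$. Every 1-jet near the origin belongs to a Segre variety,
so the system is involutive and its solutions are the Segre varieties.

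Let $Lie(\Gamma)$ be the real vector space of holomorphic fields $X$ near the
origin with ${\rm Re}\,X$ tangent to $\Gamma$. For real time the flow of such a
field preserves $\Gamma$ and hence permutes the Segre varieties. By the
identity theorem it takes solutions to solutions for complex time as well.
Thus $Lie(\Gamma)\subset Lie(\cS_\Gamma)$.

This subspace is totally real, an observation going back to \'E.~Cartan
\cite{Ca}. Indeed, if $X$ and $iX$ both belong to it, then
$\eta(w)=\Phi_x(x,\overline w)\,\theta(w)$ on $\Gamma$. Complexifying, we get
$\eta(w)=p\,\theta(w)$ on an open set of jets $(w,p)$, so $X=0$.
Theorem \ref{main} therefore gives the infinitesimal version of a result of
N.~Tanaka \cite{Ta} and Chern and Moser \cite{CM}.

\begin{corollary}
An element of $Lie(\Gamma)$ is determined by its 2-jet at the origin, and
$\dim_{\mathbb R}Lie(\Gamma)\le n^2+4n+3$.
\end{corollary}

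\section{Linearization and proof of the main theorem}

We translate $w_0$ to the origin. The symbol $O_k$ denotes a convergent power
series with no terms of degree less than $k$.

\medskip
\noindent{\it Step 1: the linearized system.}
Let $u$ be a solution and $X$ an infinitesimal symmetry with flow
$(\varphi_t,\psi_t)$. For small $t$ the flow carries the graph of $u$ to the
graph of a solution $u_t$, so that
$u_t(\varphi_t(x,u(x)))=\psi_t(x,u(x))$. By the implicit function theorem
$u_t(x)$ is holomorphic in $(t,x)$. Differentiating at $t=0$, we find that
$q=\partial_tu_t|_{t=0}$ equals
\begin{equation}\label{char}
q(x)=\eta(x,u(x))-u_x(x)\,\theta(x,u(x)).
\end{equation}
Differentiating in the same way the system (\ref{sys}) satisfied by $u_t$, we
get
\begin{equation}\label{lin}
q_{x_ix_j}=\frac{\partial F_{ij}}{\partial u}(x,u,u_x)\,q
          +\frac{\partial F_{ij}}{\partial p}(x,u,u_x)\,q_x .
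\end{equation}

This condition is linear in $X$, so it also holds for the difference of two
symmetries with the same initial data. From now on $X$ denotes such a
difference. Suppose that its Taylor series is not zero, and let
$P=(\Theta,H)\ne0$ be its homogeneous part of lowest degree $d$. Since
$\omega(X)=0$, we have $d\ge2$ and $\gamma(X)=0$.

\medskip
\noindent{\it Step 2: the term of lowest degree.}
Fix $p$ with $(0,0,p)\in D$. For small $a\in\C^m$ take the solution with
$u(0)=a$, $u_x(0)=p$. As power series in $(x,a)$, we have $u=a+px+O_2$ and
$u_x=p+O_1$. Hence (\ref{char}) gives $q=R+O_{d+1}$, where
\[
R=H(x,a+px)-p\,\Theta(x,a+px)
\]
is homogeneous of degree $d$ in $(x,a)$. The right side of (\ref{lin}) is
therefore $O_{d-1}$, and the terms of degree $d-2$ in (\ref{lin}) give
$R_{x_ix_j}=0$. These identities are polynomial in $p$ and hold on a nonempty
open set of matrices $p$. So {\it $R$ is an affine function of $x$ for all $a$
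and $p$}.

\medskip
\noindent{\it Step 3: the planes through the origin.}
For $a=0$ the function $R$ is both affine and homogeneous of degree $d\ge2$ in
$x$, so it vanishes. That is,
\[
H(w)=p\,\Theta(w)\quad\mbox{whenever } w=(x,u) \mbox{ and } u=px .
\]
Let $x\ne0$. If $\Theta(w)$ were not a multiple of $x$, we could choose $p$
with $px=u$ and $p\,\Theta(w)\ne H(w)$. So $\Theta(w)=cx$ for some scalar $c$,
and then $H(w)=c\,px=cu$. It follows that $x_1P(w)=\Theta_1(w)\,w$ identically.
The component $x_1H^1=\Theta_1u^1$ shows that $x_1$ divides $\Theta_1$. Hence
{\it $P(w)=h(w)\,w$, where $h\ne0$ is a homogeneous polynomial of degree
$d-1$}.

\medskip
\noindent{\it Step 4: the remaining planes.}
Substituting $\Theta=hx$ and $H=hu$ in $R$, we get
\[
R=h(x,a+px)\,a .
\]
So $h(x,a+px)$ is affine in $x$ for $a\ne0$, and by continuity also for $a=0$.
But $h(x,px)$ is homogeneous of degree $d-1$ in $x$. It is nonzero for some
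$p$, because every point with $x\ne0$ has the form $(x,px)$. Therefore $d=2$,
and $h=\sum_lc_lw_l$ is a nonzero linear form. Now $\theta_1=x_1h+O_3$ gives
\[
\gamma(X)=(2c_1,c_2,\dots,c_{n+m})\ne0 .
\]
This contradiction proves Theorem \ref{main}. \hfill$\Box$

\bigskip

The bound of Corollary \ref{dim} is attained by the flat system $u_{x_ix_j}=0$.
The graphs of its solutions are affine $n$-planes, and projective
transformations take $n$-planes to $n$-planes. So all the projective fields
$b+Aw+h(w)w$, with $b$ a vector, $A$ a matrix and $h$ a linear form, are
symmetries. They form a space of dimension $(n+m+2)(n+m)$.

Like the proof in \cite{Su1}, the argument gives a recursion for the Taylor
coefficients. Expand an arbitrary symmetry in homogeneous parts,
$X=P_0+P_1+\cdots$, and form $R$ from $P_d$, $d\ge2$. The terms of degree $d-2$
in (\ref{lin}) express the $R_{x_ix_j}$ linearly through $P_0,\dots,P_{d-1}$,
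for every $p$ with $(0,0,p)\in D$. By Steps 3 and 4 these linear equations
determine $P_d$ when $d\ge3$, and together with $\gamma(X)$ they determine
$P_2$.

\end{document}
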